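# A Convergent Path Integral Formula for the Map between Commutative and Noncommutative $U(N)$ Gauge Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coincident $D$-branes in a constant $B$-field carry a gauge field with both a commutative and a noncommutative description. By putting the boundary path integral on a lattice, we obtain a closed formula for the map between the two, for the gauge group $U(N)$ and in either direction. A finite sum of Gaussian integrals gives any order in $\theta$, or any order in the gauge field exactly in $\theta$. For smooth bounded fields we prove that the formula converges at small finite $\theta$ and respects gauge equivalence exactly. The proof uses a cutoff on the length of the links, which can be dropped for ordinary gauge fields with decaying field strength.

## 1. Introduction

A constant NS-NS $B$-field turns the world-volume of $N$ coincident $D$-branes into a space with $[x^i,x^j]=i\theta^{ij}$. In [1], Seiberg and Witten found that the gauge field on the branes is an ordinary field $A$ or a noncommutative field $\hat A$, depending on how the world-sheet theory is regularized. The two are related by a map which takes gauge equivalent fields to gauge equivalent fields.

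In [2], Okuyama represented this map for the group $U(1)$ by the relation

$$
\Big\langle \exp i\!\int\! A_i(y+\xi)\,d(y^i+\xi^i)\Big\rangle=\Big\langle \exp i\!\int\! \hat A_i(y+\xi)\,dy^i\Big\rangle ,\qquad 
\langle\xi^i(\sigma)\xi^j(\sigma')\rangle=\tfrac i2\theta^{ij}\,{\rm sgn}(\sigma-\sigma').
\tag{1.1}
$$

The left side needs counterterms, and $\hat A$ is read off order by order. An explicit all-order formula and the extension to $U(N)$ were left open.

For $U(1)$ much more is now known. In [3] the map was constructed from Kontsevich's formality theorem. A closed expression for the inverse map was conjectured in [4] and proved in [5]. It relies on the gauge invariance of the Abelian field strength.

For $U(N)$, the closest earlier result is [6], where the formality construction is extended by means of noncommutative extra dimensions. It gives the map to all orders as a formal series. There are also cohomological constructions [7], recursions in powers of $\theta$ [8], recursions in powers of $A$ which are exact in $\theta$ [9], and a resummation for pure gauge fields [10]. To our knowledge, none of these has been shown to converge for a general non-Abelian field.

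In this paper we give a non-recursive formula for $U(N)$ and prove its convergence. Let $W(x_1,\dots,x_n)$ be the untraced Wilson line of $A$ along the polygon with vertices $x_1,\dots,x_n$. Let $\xi_a$ be Gaussian variables with $\langle\xi_a^i\xi_b^j\rangle=\frac i2\theta^{ij}{\rm sgn}(b-a)$. Define

$$
G(x,y)=\lim_{M\to\infty}\sum_{m,n=M+1}^{2M+1}c^M_mc^M_n\,\big\langle W(x+\xi_1,\dots,x+\xi_m,\;y+\xi_{m+1},\dots,y+\xi_{m+n})\big\rangle ,
\tag{1.2}
$$

$$
c_n^M=\frac{(2M+1)!}{(M!)^2}\,\frac{(-1)^{n-M-1}}{n}\binom{M}{n-M-1}.
$$

Put $Z(x)=G(x,x)$ and $B_i(x)=\partial_{y^i}G(x,y)|_{y=x}$. Our result is

$$
\boxed{\;\hat A_i=i\,Z^{-1/2}\star B_i\star Z^{-1/2}+i\,Z^{1/2}\star\partial_iZ^{-1/2}\;}
\tag{1.3}
$$

where $Z^{\pm1/2}$ are binomial series in $Z-1$ with respect to the star product. The same formula relates any two values of the noncommutativity parameter, so it also gives a closed $U(N)$ map from noncommutative to commutative fields. The matrix $\theta$ may be degenerate.

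The lattice is a regularization of the left side of (1.1) which preserves ordinary gauge covariance, as the argument of [1] requires. The coefficients $c_n^M$ remove the power divergences in the number of sites, and $Z$ renormalizes the end points of the line.

Several known tools enter the proof. Writing a connection in terms of a projector goes back to Narasimhan and Ramanan [11]. The formula which deforms a projector is Fedosov's [12], and it was used to quantize Hermitian vector bundles in [13]. The normalization by $Z^{-1/2}$ is familiar from degenerate perturbation theory [14], and the norms of section 4 are those of Sjöstrand [15]. The new point is that the transfer matrix of the lattice path integral is a gauge invariant projector, built canonically from $A$, to which these tools apply.

Section 2 introduces this transfer matrix. Section 3 establishes (1.3) as a formal series and checks it against known results. Section 4 proves convergence, and section 5 discusses what remains open.

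## 2. Lattice Wilson Lines and Their Symmetries

We treat both directions of the map at once. The given field $A$ is a Hermitian $N\times N$ gauge field on $\mathbb R^d$ with parameter $\theta_0$ and product $\circ$. The field $\hat A$ has parameter $\theta$ and product $\star$. We put $\vartheta=\theta-\theta_0$. In the introduction $\theta_0=0$, and $\circ$ is the ordinary product. Until section 4, all quantities are formal series in $\theta_0$ and $\theta$ with smooth coefficients.

As in [2], we multiply functions at different points:

$$
f_1(x_1)\star\cdots\star f_n(x_n)=e^{\sum_{a<b}P_{ab}(\theta)}f_1(x_1)\cdots f_n(x_n),\qquad P_{ab}(\theta)=\frac i2\theta^{ij}\frac{\partial}{\partial x_a^i}\frac{\partial}{\partial x_b^j}.
\tag{2.1}
$$

If a factor depends on several points, the derivative acting on it is the one with respect to a common shift of these points. This product is associative and commutes with setting points equal. Each $\partial/\partial x_a$ is a derivation of it, and functions of the differences $x_a-x_b$ multiply pointwise. The same conventions apply to $\circ$.

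Let $\mathcal A=-iA$ and $\Delta=y-x$. The straight Wilson line [2,16] is

$$
W(x,y)=\sum_{k\ge0}\int_{0<s_1<\dots<s_k<1}\!\!d^ks\;\Delta\!\cdot\!\mathcal A(x+s_1\Delta)\circ\cdots\circ\Delta\!\cdot\!\mathcal A(x+s_k\Delta).
\tag{2.2}
$$

A $\circ$-unitary $g$ acts by $A_i^g=g\circ A_i\circ g^\dagger+ig\circ\partial_ig^\dagger$. The Wilson line has the standard properties

$$
W(x,x)=1,\qquad W(x,y)^\dagger=W(y,x),\qquad W_{A^g}(x,y)=g(x)\circ W_A(x,y)\circ g^\dagger(y).
\tag{2.3}
$$

For a polygon we set $W(x_1,\dots,x_n)=W(x_1,x_2)\circ\cdots\circ W(x_{n-1},x_n)$.

To regularize (1.1), we sample $\xi$ at times $\sigma_1>\dots>\sigma_n$ and interpolate linearly. The average becomes

$$
\big\langle\Phi(x_1+\xi_1,\dots,x_n+\xi_n)\big\rangle=e^{\sum_{a<b}P_{ab}(\vartheta)}\,\Phi(x_1,\dots,x_n).
\tag{2.4}
$$

For general $\theta_0$, (1.2) is understood with (2.2) and (2.4). We write $I_{n_0\dots n_k}(y_0,\dots,y_k)$ for the average of the polygonal Wilson line whose first $n_0$ vertices are centered at $y_0$, the next $n_1$ at $y_1$, and so on. The averages in (1.2) are the $I_{m,n}(x,y)$.

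We now factorize the Wilson line. Let $K(x_1,x_2)=e^{-P_{12}(\theta_0)}W(x_1,x_2)$, and let $\mathcal H$ be the space of smooth $\mathbb C^N$-valued functions. Define $V(y):\mathbb C^N\to\mathcal H$ and $\bar V(x):\mathcal H\to\mathbb C^N$ by

$$
V(y)u=K(\,\cdot\,,y)u,\qquad \bar V(x)\phi=\phi(x).
\tag{2.5}
$$

The bar is a label and does not denote an adjoint. Since $\bar V(x)V(y)=K(x,y)$, we have

$$
\bar V(x)\circ V(y)=W(x,y).
\tag{2.6}
$$

At equal points this gives $\bar V\circ V=1$ and $A_i=i\bar V\circ\partial_iV$. The operator $p(x)=V(x)\circ\bar V(x)$ therefore obeys

$$
p\circ p=p,\qquad p\circ V=V,\qquad\bar V\circ p=\bar V .
\tag{2.7}
$$

By associativity,

$$
W(x_1,\dots,x_n)=\bar V(x_1)\circ p(x_2)\circ\cdots\circ p(x_{n-1})\circ V(x_n).
$$

Each factor now depends on a single point. By (2.1) and (2.4), the average simply changes every $\circ$ into $\star$:

$$
I_{n_0\dots n_k}=(\bar V\star p^{\,n_0-1})(y_0)\star p^{\,n_1}(y_1)\star\cdots\star p^{\,n_{k-1}}(y_{k-1})\star(p^{\,n_k-1}\star V)(y_k).
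\tag{2.8}
$$

Here and below, powers are $\star$-powers. Thus $p$ is the transfer matrix.

Equation (2.8) holds for any pair satisfying (2.6), and its left side does not depend on the pair. For $A^g$ we may take

$$
V'=V\circ g^\dagger,\qquad\bar V'=g\circ\bar V,\qquad\text{so that}\quad p'=p .
\tag{2.9}
$$

A gauge transformation therefore acts only at the ends of the line.

## 3. The Map between Commutative and Noncommutative $U(N)$ Gauge Fields

Write $\mathcal O_k$ for a series in which every term contains at least $k$ powers of $\vartheta$ and at least $k$ powers of $A$. We prove four statements.

**(1)** The limit (1.2) exists order by order, and $\hat A=A+\mathcal O_1$. Each order in $\theta_0,\theta$ is a polynomial in $A$ and its derivatives. Stopping at a finite $M$ changes $\hat A$ by $\mathcal O_{M+1}$.

**(2)** $\hat A$ is Hermitian. For each $\circ$-unitary $g$ there is an explicit $\star$-unitary $\hat g=\hat g(g,A)$ such that

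$$
\widehat{A^g}_i=\hat g\star\hat A_i\star\hat g^\dagger+i\hat g\star\partial_i\hat g^\dagger .
\tag{3.1}
$$

**(3)** The map induces a bijection of gauge equivalence classes.

**(4)** The renormalized path integral of the Wilson line of $A$ along any smooth path equals the Wilson line of $\hat A$, up to factors $Z^{1/2}$ at the ends.

### 3.1. Removing the divergences

We begin with (1). The transfer matrix is a projector for $\circ$ but not for $\star$. The failure is measured by

$$
r=p-p\star p,\qquad v=V-p\star V,\qquad\bar v=\bar V-\bar V\star p .
\tag{3.2}
$$

These vanish at $\vartheta=0$ by (2.7). They also vanish at $A=0$, where $V$ is constant. Hence they are $\mathcal O_1$, and for the same reasons so is $\bar V\star V-1$.

The coefficients in (1.2) have the generating function

$$
S_M(z)=\sum_nc_n^Mz^n=\frac{(2M+1)!}{(M!)^2}\int_0^z(t-t^2)^Mdt=z+(2z-1)\sum_{j=1}^M\binom{2j-1}{j}(z-z^2)^j .
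\tag{3.3}
$$

To check the last equality, put $w=z-z^2$ and use $\frac{d}{dz}[(2z-1)w^j]=(4j+2)w^j-jw^{j-1}$. The derivative of the right side then telescopes to $(2M+1)\binom{2M}{M}w^M$. The case $S_1=3z^2-2z^3$ is McWeeny's purification polynomial [17].

Summing (2.8) against the $c_n^M$ replaces $p^n$ by $S_M(p)$ in the interior. At the ends it replaces $p^{n-1}$ by the polynomial $S_M(z)/z$ evaluated at $p$. By (3.3), the interior, right and left factors tend respectively to

$$
\hat p=p+h\star r,\qquad R=V+h\star v,\qquad\bar R=\bar V+\bar v\star h,
\tag{3.4}
$$

where

$$
h=(2p-1)\star\sum_{j\ge1}\binom{2j-1}{j}r^{\,j-1}.
\tag{3.5}
$$

A finite $M$ omits the terms with $j>M$, whose contribution to (3.4) is $\mathcal O_{M+1}$. In particular $G(x,y)=\bar R(x)\star R(y)$ and $Z=1+\mathcal O_1$. In terms of

$$
U=R\star Z^{-1/2},\qquad\bar U=Z^{-1/2}\star\bar R,
$$

formula (1.3) reads

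$$
\hat A_i=i\,\bar U\star\partial_iU=A_i+\mathcal O_1 .
\tag{3.6}
$$

The expansion of $Z$ and $B_i$ by (2.4) involves only Taylor coefficients of $W$ at coincident points. These are polynomials in $A$ and its derivatives, which completes the proof of (1).

Next we derive the identities needed for the other statements. The region $|z-z^2|<\frac14$ has two components, one containing $0$ and one containing $1$. On it $S_M$ converges locally uniformly to

$$
S(z)=\tfrac12+(z-\tfrac12)\big(1-4(z-z^2)\big)^{-1/2}.
$$

This function is $0$ on the first component and $1$ on the second, and $\hat p=S(p)$ is Fedosov's formula. Modulo $\mathcal O_k$ we have $(p-p^2)^k=0$, so a function of $p$ depends only on finitely many of its Taylor coefficients at $0$ and $1$. The relations $S^2=S$ and $S\cdot(S/z)=S/z$ then give

$$
\hat p\star\hat p=\hat p,\qquad\hat p\star R=R,\qquad\bar R\star\hat p=\bar R .
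\tag{3.7}
$$

We have $\bar U\star U=1$ by the definition of $Z$. Together with (3.7), this shows that $e=\hat p-U\star\bar U$ satisfies $e\star e=e$. It vanishes at $\vartheta=0$, so $e=e^k$ vanishes to all orders. Thus

$$
\bar U\star U=1,\qquad U\star\bar U=\hat p .
\tag{3.8}
$$

The same argument explains the meaning of the limit (1.2). The Taylor coefficients of $z^n$ are $\binom nj$ at $z=1$, and those of any fixed order at $z=0$ vanish for large $n$. At each order, therefore, $I_{m,n}$ is a polynomial in $m$ and $n$ when these are large, and $G$ is its constant term. Our prescription is the minimal subtraction of lattice power divergences.

### 3.2. Gauge equivalence

We turn to (2). Hermitian conjugation reverses the polygon and changes the sign of $P_{ab}$. Relabeling the vertices in the opposite order restores the sign. Hence $I_{m,n}(x,y)^\dagger=I_{n,m}(y,x)$, which gives $G(x,y)^\dagger=G(y,x)$ and $Z^\dagger=Z$. The function

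$$
L(x,y)=\bar U(x)\star U(y)=Z^{-1/2}(x)\star G(x,y)\star Z^{-1/2}(y)
\tag{3.9}
$$

then obeys $L(x,y)^\dagger=L(y,x)$ and $L(x,x)=1$. It follows that $\hat A_i=i\partial_{y^i}L|_{y=x}$ is Hermitian.

Let primes denote quantities built from the pair (2.9), and define

$$
\hat g(g,A)=\bar U'\star U=Z'^{-1/2}\star J\star Z^{-1/2},\qquad J=\bar R'\star R .
\tag{3.10}
$$

By the derivation of (2.8), $J$ is given by (1.2) at $y=x$, with the Wilson line replaced by $g(x_1)\circ W_A(x_1,\dots,x_{m+n})$. So $\hat g$ is explicit and does not depend on the factorization.

Conjugation replaces this integrand by

$$
W_A(x_1,\dots,x_{m+n})\circ g^\dagger(x_{m+n})=g^\dagger(x_1)\circ W_{A^g}(x_1,\dots,x_{m+n}).
$$

The two sides of this equation give

$$
\hat g(g,A)^\dagger=\bar U\star U'=\hat g(g^\dagger,A^g).
\tag{3.11}
$$

Since $p'=p$, we have $\hat p'=\hat p$. Using (3.7) and $\hat p=U\star\bar U$, we find

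$$
U'=\hat p\star U'=U\star\hat g^\dagger,\qquad\bar U'=\bar U'\star\hat p=\hat g\star\bar U .
\tag{3.12}
$$

Hence $\hat g\star\hat g^\dagger=\bar U'\star U'=1$. Exchanging the roles of $A$ and $A^g$ and using (3.11) gives $\hat g^\dagger\star\hat g=1$. Substituting (3.12) into (3.6) gives (3.1), which proves (2).

Inserting $\hat p=U'\star\bar U'$ into (3.10) for a product of two transformations also gives the composition law

$$
\hat g(g_2\circ g_1,A)=\hat g(g_2,A^{g_1})\star\hat g(g_1,A).
\tag{3.13}
$$

Matter fields are covered as well. If $\psi\to g\circ\psi$, then $\hat\psi=\bar U\star(V\circ\psi)$ transforms into $\hat g\star\hat\psi$.

For (3), we grade by the total degree in $\theta_0$ and $\theta$. By (1), the equation $\hat A=\hat A(A)$ has a unique solution $A$, found degree by degree. It remains to show that every $\star$-unitary $u$ is of the form $\hat g(g,A)$.

Let $u_0$ be the degree zero part of $u$. Start from the $\circ$-unitary $g=u_0\circ(u_0^\dagger\circ u_0)_\circ^{-1/2}$, for which $\hat g$ agrees with $u$ in degree zero. Suppose that $u\star\hat g^\dagger=1+\lambda+\cdots$, with $\lambda$ of degree $k\geq 1$. Unitarity gives $\lambda^\dagger=-\lambda$. Moreover $\hat g(e_\circ^\lambda,A^g)=1+\lambda$ through degree $k$. By (3.13), replacing $g$ by $e_\circ^\lambda\circ g$ removes the error in degree $k$. Induction on $k$ completes the proof of (3).

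### 3.3. The Wilson line

For (4), we use (2.8), (3.4) and (3.8) to obtain

$$
\lim_{M\to\infty}\sum c^M_{n_0}\cdots c^M_{n_k}\,I_{n_0\dots n_k}
=Z^{1/2}(y_0)\star L(y_0,y_1)\star\cdots\star L(y_{k-1},y_k)\star Z^{1/2}(y_k).
\tag{3.14}
$$

Here $L(x,y)=1-i\hat A_i(x)(y-x)^i+O(|y-x|^2)$. Take $y_j=y(j/k)$ on a smooth path.

Expand each factor in a common shift of all the points. Give the shift weight one, and give $\theta_0$ and $\theta$ weight two. The star product preserves the total weight, so truncating at a fixed weight gives a finite-dimensional associative algebra. In this algebra the product of the $L$'s is the Euler approximation to a linear differential equation. As $k\to\infty$, (3.14) therefore tends to

$$
Z^{1/2}(y(0))\star{\rm P}\exp_\star\Big(-i\int_0^1\hat A_i(y)\,\dot y^i\,ds\Big)\star Z^{1/2}(y(1)),
\tag{3.15}
$$

with $s$ increasing to the right. This proves (4).

After reversing the orientation, this is the $U(N)$ form of (1.1). It was noted in [2] that a traced Wilson line cannot fix all $N^2$ components of $\hat A$. Our relation is between matrices, and it fixes all of them.

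### 3.4. Two checks

We first compute the term linear in $\vartheta$, for arbitrary $\theta_0$. We omit the symbol $\circ$ and put $\kappa=\frac i2\vartheta$ and $\mathcal F=-iF$. Define

$$
\nu_i=\partial_iV-V\mathcal A_i,\qquad \bar\nu_i=\partial_i\bar V+\mathcal A_i\bar V .
$$

Expanding (2.6) to second order in $y-x$ gives $\bar V\nu_i=\bar\nu_iV=0$ and $\bar\nu_i\nu_j=\frac12\mathcal F_{ij}$. Then (3.4) gives

$$
R=V+\kappa^{ij}\big(\nu_i\mathcal A_j-\tfrac12V\mathcal F_{ij}\big),\qquad
\bar R=\bar V-\kappa^{ij}\big(\mathcal A_i\bar\nu_j+\tfrac12\mathcal F_{ij}\bar V\big),
$$

and $Z=1-\kappa^{ij}(\frac12\mathcal F_{ij}+\mathcal A_i\mathcal A_j)$. With $\beta=-\frac12\kappa^{ij}\partial_i\mathcal A_j$, we get

$$
U=V(1+\beta)+\kappa^{ij}\nu_i\mathcal A_j,\qquad\bar U=(1+\beta)\bar V-\kappa^{ij}\mathcal A_i\bar\nu_j .
$$

It follows that

$$
\begin{aligned}
\bar U\star\partial_kU-\mathcal A_k&=\{\beta,\mathcal A_k\}+\partial_k\beta-\tfrac12\kappa^{ij}\{\mathcal A_i,\mathcal F_{jk}\}+\kappa^{ij}\partial_j\big(\tfrac12\mathcal F_{ik}-\mathcal A_i\mathcal A_k\big)\\
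&=-\tfrac12\kappa^{ij}\{\mathcal A_i,\partial_j\mathcal A_k+\mathcal F_{jk}\}.
\end{aligned}
$$

In terms of $A$,

$$
\hat A_k=A_k-\tfrac14\vartheta^{ij}\{A_i,\partial_jA_k+F_{jk}\}_\circ+O(\vartheta^2),
\tag{3.16}
$$

which is the differential equation of [1].

The second check involves all orders. Take $N=1$, $d=2$, $\theta_0=0$, $\theta^{12}=\theta$ and $A_i=-\frac12F\epsilon_{ij}x^j$ with $F$ constant. Then $W(x,y)=\exp(-\frac i2F\,x\wedge y)$, where $x\wedge y=\epsilon_{ij}x^iy^j$. The lattice integral is Gaussian, and $SL(2)$ invariance gives $I_{n,n}=C_n\exp(-\frac i2\gamma_n\,x\wedge y)$. With $X_0=X_{2n+1}=0$, its saddle point satisfies

$$
X_a-\frac{\theta F}{4}\big(X_{a-1}+2X_a+X_{a+1}-X_1-X_{2n}\big)=\begin{cases}x,&a\le n,\\ y,&a>n.\end{cases}
$$

Differentiating $\log I_{n,n}$ under a common shift of $x$ and $y$ gives $\gamma_n(x-y)=F(X_1-X_{2n})$.

Set $y=-x$, so that $X_{2n}=-X_1$, and put $\tau=\sqrt{1-\theta F}$. To any fixed order and for large $n$, the solution near the left end is

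$$
X_a=\frac{1-\rho^a}{\tau^2}\,x,\qquad\rho=\frac{1-\tau}{1+\tau}.
$$

So $\gamma_n$ stabilizes at $\gamma=2F/[\tau(1+\tau)]$. The prefactor cancels in (1.3), leaving $\hat A_i=-\frac12\gamma\epsilon_{ij}x^j$. Its field strength is

$$
\hat F_{12}=\gamma+\tfrac14\theta\gamma^2=\frac{F}{1-\theta F},
\tag{3.17}
$$

in agreement with the exact solution in [1].

## 4. Convergence at Finite Noncommutativity

Now $\theta_0$ and $\theta$ are real matrices. We choose any unit of length in which $|\theta_0|,|\theta|\le1$. Let $C_b^\infty$ denote the smooth functions which are bounded together with each of their derivatives. We assume that $A$ and $g$ lie in $C_b^\infty$, and we measure matrices by the operator norm.

Derivatives of $W(x,y)$ can grow with $|x-y|$. We therefore multiply each link by $\chi(x-y)$, where $\chi$ is smooth, real, even, and equal to $1$ near the origin. This preserves (2.3), and it does not affect the formal series for $\hat A$. We require $\chi W\in C_b^\infty(\mathbb R^{2d})$. As shown below, this always holds when $\chi$ has compact support. Put

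$$
\Gamma=\|\chi W\|_{C^{4d+5}(\mathbb R^{2d})}\ge1 .
$$

We prove two further statements.

**(5)** There is a constant $\varepsilon_d>0$, depending only on $d$, with the following property. If

$$
|\theta-\theta_0|\,\Gamma^8\le\varepsilon_d ,
\tag{4.1}
$$

then (1.2) and the series for $Z^{\pm1/2}$ converge uniformly with all derivatives, at a geometric rate. The field $\hat A$ is Hermitian and lies in $C_b^\infty$. Whenever $A$ and $A^g$ both satisfy (4.1), $\hat g$ is $\star$-unitary and (3.1) holds exactly. The formal series of section 3 is the asymptotic expansion of $\hat A$.

**(6)** Let $\theta_0=0$. If $F$ and each of its derivatives are $O(|x|^{-1-\delta})$ for some $\delta>0$, one may take $\chi\equiv1$. If $A$ and each of its derivatives have this decay, then for every $\theta$ the expansion of $\hat A(tA)$ in powers of $t$ has a nonzero radius of convergence.

### 4.1. Estimates for the star product

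We use Sjöstrand's norms for functions on $\mathbb R^D$ with values in a Banach space. Choose a smooth $\eta$ supported in $(-1,1)^D$ whose integer translates sum to $1$. For $\ell\in\mathbb Z^D$ and integers $s\ge0$, put

$$
f_\ell=\eta(-i\partial-\ell)f,\qquad\|f\|_s=\sum_\ell(1+|\ell|)^s\sup|f_\ell| .
$$

Below, $C$ depends only on the dimension, and $C_s$ may also depend on $s$. Integration by parts gives $\sup|f_\ell|\le C_k(1+|\ell|)^{-k}\|f\|_{C^k}$. Together with Bernstein's inequality, this gives

$$
C_s^{-1}\|f\|_{C^s}\le\|f\|_s\le C_s\|f\|_{C^{s+D+1}} .
\tag{4.2}
$$

Let $q$ be a real quadratic form, and write $q(k)=q(\ell)+\nabla q(\ell)\cdot(k-\ell)+q(k-\ell)$. On a function with Fourier support in $\ell+[-1,1]^D$, the operator $e^{iq(-i\partial)}$ is then the product of a phase, a translation and a convolution. The $L^1$ norm of the convolution kernel does not depend on $\ell$. So $e^{iq(-i\partial)}$ is bounded in each norm $\|\cdot\|_s$, uniformly for $q$ in a bounded set.

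This defines $\star$, $\circ$, the average (2.4) and $e^{-P_{12}}$ on $C_b^\infty$. On functions with compact Fourier support the exponential series converge, and such functions are dense. The algebraic rules of section 2 therefore remain valid.

Applying the bound to $f_\ell(x_1)f'_{\ell'}(x_2)$ gives $\sup|f_\ell\star f'_{\ell'}|\le C\sup|f_\ell|\sup|f'_{\ell'}|$. This product has Fourier support in $\ell+\ell'+[-2,2]^d$, so $\|f\star f'\|_0\le C\|f\|_0\|f'\|_0$. A product of $n$ such pieces has Fourier support in $|k|\le Cn\max_j(1+|\ell_j|)$. Summing over the pieces, we obtain

$$
\|f^{(1)}\star\cdots\star f^{(n)}\|_s\le C_s\,n^sC^n\sum_j\|f^{(j)}\|_s\prod_{l\ne j}\|f^{(l)}\|_0 .
\tag{4.3}
$$

Because $C$ does not depend on $s$, a single smallness condition will control all derivatives.

Along the segment from $\theta_0$ to $\theta$, the derivative of the product of $f$ and $f'$ is $\frac i2\vartheta^{ij}$ times the product of $\partial_if$ and $\partial_jf'$. Integrating along the segment gives

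$$
\|f\star f'-f\circ f'\|_s\le C_s|\vartheta|\,\|f\|_{s+1}\|f'\|_{s+1}.
\tag{4.4}
$$

Finally, the $k$-th simplex in (2.2) has volume $1/k!$. By (4.3) for $\circ$, that series converges with all derivatives, uniformly for bounded $\Delta$. Hence $\chi W\in C_b^\infty$ for compactly supported $\chi$.

### 4.2. Convergence of the map

To prove (5), we put a norm on $\mathcal H$. The kernel $K=e^{-P_{12}(\theta_0)}(\chi W)$ lies in $C_b^\infty$. Let $\mu_j=\max(1,\|K\|_{C^{2j}})$, and take for $\mathcal H$ the Banach space of smooth functions with

$$
\|\phi\|=\sup_{\alpha,z}\frac{|\partial^\alpha\phi(z)|}{\mu_{|\alpha|}}<\infty .
$$

Then $\|\partial^\alpha\bar V\|\le\mu_{|\alpha|}$. Since $|\partial_x^\alpha\partial_y^{\alpha'}K|\le\mu_{|\alpha|}\mu_{|\alpha'|}$, we also have $\|\partial^\alpha V\|\le\mu_{|\alpha|}$. By Taylor's formula, $V$ and $\bar V$ are $C_b^\infty$ functions with values in the bounded operators on $\mathcal H\oplus\mathbb C^N$.

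Using (4.2) first with $D=d$ and then with $D=2d$, we find

$$
\|V\|_1,\ \|\bar V\|_1\le C\mu_{d+2}\le C\Gamma,\qquad\|p\|_1\le C\Gamma^2 .
$$

By (2.7), each quantity in (3.2) is the difference of a $\circ$-product and a $\star$-product. So (4.4) gives

$$
\|r\|_0\le C|\vartheta|\Gamma^4,\qquad\|v\|_0,\ \|\bar v\|_0\le C|\vartheta|\Gamma^3 .
\tag{4.5}
$$

The coefficients in (3.5) are at most $4^j$. For small $\varepsilon_d$, (4.3) and (4.5) show that $h$ converges geometrically in every norm $\|\cdot\|_s$, with $\|h\|_0\le C\Gamma^2$. This proves the convergence of (1.2).

Decreasing $\varepsilon_d$ if necessary, we obtain in turn

$$
\begin{aligned}
\|R-V\|_0,\ \|\bar R-\bar V\|_0&\le C|\vartheta|\Gamma^5,&\qquad\|Z-1\|_0,\ \|\hat p-p\|_0&\le C|\vartheta|\Gamma^6,\\
\|U-V\|_0,\ \|\bar U-\bar V\|_0&\le C|\vartheta|\Gamma^7,&\|e\|_0&\le C|\vartheta|\Gamma^8 .
\end{aligned}
\tag{4.6}
$$

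The bound on $Z-1$ and (4.3) make the series for $Z^{\pm1/2}$ converge in every norm. Hence $\hat A\in C_b^\infty$.

Formal expansion was used in two further steps on the way to (2), and we now replace both.

The first was (3.7). In the Banach algebra defined by $\|\cdot\|_0$, the spectral radius of $r$ is less than $\frac14$. The spectrum of $p$ thus lies in $|z-z^2|<\frac14$, and (3.7) follows from the holomorphic functional calculus.

The second was $e=0$. From $e=e\star e$ we have $\|e\|_0\le C\|e\|_0^2$. By (4.6) this forces $e=0$ when $\varepsilon_d$ is small.

The pair (2.9) has the same $p$ and $h$, so $R'$, $\bar R'$ and $J$ converge without any smallness condition on $g$. The function $Z'$ does not depend on the factorization, and $Z'^{-1/2}$ exists because $A^g$ satisfies (4.1). The proof of (2) now applies without change.

For the last assertion of (5), note that $r$, $v$, $\bar v$ and $Z-1$ are $O(\vartheta)$ in every norm, uniformly in $\theta_0$. By (4.3), truncating (1.2) and the binomial series at order $M$ causes an error $O(|\vartheta|^{M+1})$. The truncated expression is smooth in $(\theta_0,\theta)$, since differentiating with respect to these parameters only inserts derivatives, as in (4.4). Its Taylor series is its formal expansion. This proves (5).

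### 4.3. Removing the cutoff

For (6), let $\theta_0=0$ and $z=x+s\Delta$. The variation of the Wilson line under a shift of its ends is

$$
\delta W=W\mathcal A_i(y)\,\delta y^i-\delta x^i\mathcal A_i(x)\,W+\int_0^1ds\;W(x,z)\,\mathcal F_{ij}(z)\,\delta z^i\Delta^j\,W(z,y).
\tag{4.7}
$$

The matrix $W$ is unitary, and $\int_0^1|\Delta|(1+|z|)^{-1-\delta}ds$ is bounded uniformly in $x$ and $y$. When we differentiate (4.7) repeatedly, each integrand contains one factor $\partial^\alpha\mathcal F(z)$, at most one factor $\Delta$, and derivatives of $W$ of lower order. By induction $W\in C_b^\infty(\mathbb R^{2d})$, so $\chi\equiv1$ is allowed. For example, the formula converges with no cutoff for the BPST instanton in the regular gauge, when $|\theta|$ is small compared with the square of its size.

Suppose now that $A$ itself has the stated decay. Each derivative of the $k$-th term of (2.2) is then bounded by a polynomial in $k$ times $({\rm const})^k/k!$. So $W_{tA}$ is an entire function of $t$ with values in $C_b^\infty$, and it equals $1$ at $t=0$.

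Given $\theta$, choose the unit of length so that $2^8|\theta|\le\min(1,\varepsilon_d)$. Then $\Gamma\le2$ on some complex disc $|t|\le t_0$, and (4.1) holds there. The convergence estimates did not use Hermiticity, and they are uniform on this disc if each $\mu_j$ is replaced by its supremum over the disc. Hence $\hat A(tA)$ is a uniform limit of holomorphic functions of $t$, which proves (6). Since $r$, $v$ and $\bar v$ are $O(t)$, its coefficients through $t^M$ are given by the finite sum in (1.2).

## 5. Discussions

We have obtained the Seiberg-Witten map for $U(N)$ in closed form from the boundary path integral, which settles the all-order and non-Abelian problems raised in [2]. The divergences arise because the transfer matrix is a projector for one product but not for the other. Their minimal subtraction restores the projector property, and gauge equivalence follows because the transfer matrix is gauge invariant. The same mechanism works at finite $\theta$.

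Three points are not settled here. First, the bijection (3) is a statement about formal series. At finite $\theta$ we have shown that gauge equivalent fields satisfying (4.1) have gauge equivalent images, but not the converse.

Second, the condition (4.1) is sufficient but not gauge invariant, and $\hat A$ may depend on $\chi$ beyond all orders in $\theta$. The pole in (3.17) suggests that the natural domain is set by a bound on $\theta F$.

Third, the map is fixed by gauge equivalence only up to field redefinitions and gauge transformations [18]. We do not claim that our maps $\theta_0\to\theta$ and $\theta\to\theta_0$ are inverse to each other. Nor do we claim that (1.3) agrees beyond first order with the integral of (3.16) along a particular path. It would be interesting to know whether composing many small steps of (1.3) converges to an invertible map at finite $\theta$.
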